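\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\pd}{\partial}

\begin{document}

\title[Propagation speed of gene drives]
{Propagation speed of gene drives for a reaction-diffusion system with demographic feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatial spread of a gene drive whose fitness cost lowers the population density. The model is a two-component system that in general has no comparison principle. We show that a convex function of the two densities is nevertheless a subsolution of a scalar equation. It follows that, whatever the intrinsic growth rate, a monostable drive spreads no faster than in the frequency equation obtained for infinite growth rate. Together with a lower bound and the construction of traveling waves, this proves the conjecture of Kl\"ay, Girardin, Calvez and D\'ebarre that a wave which is pulled for the extreme growth rates is pulled for all of them. For bistable drives with perfect conversion, we determine the exact fitness cost, about $0.697$, above which every localized release dies out at every growth rate.
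\end{abstract}

\maketitle

\section{Introduction}

A gene drive is an allele that is passed on to more than its Mendelian share of the offspring. For its use in pest and vector control, one needs to know whether, and how fast, a local release takes over the surrounding population. A costly drive also thins out the population in which it spreads. This feedback is included in the system
\begin{equation}\label{GD}
\begin{cases}
u_t=\Delta u+u\{B(n)(ap+b_1q)-1\}, \quad & x\in\BR^d,\ t>0,\\
v_t=\Delta v+v\{B(n)(b_2p+q)-1\}, & x\in\BR^d,\ t>0,
\end{cases}
\end{equation}
of Girardin and D\'ebarre \cite{GD21} and Kl\"ay, Girardin, Calvez and D\'ebarre \cite{KGCD23}. The unknowns $u$ and $v$ are the densities of the drive and wild-type alleles,
\[
n=u+v,\qquad p=u/n,\qquad q=1-p,\qquad B(n)=1+r(1-n),
\]
and $r>0$ is the intrinsic growth rate. For a drive with fitness cost $s\in(0,1)$, dominance $h\in[0,1]$ and conversion rate $\chi\in[0,1]$, one has $a=1-s$ and $b_2=(1-sh)(1-\chi)$. The remaining coefficient is $b_1=2\chi a+b_2$ for conversion in the zygote, and $b_1=(1-sh)(1+\chi)$ for conversion in the germline. All these models satisfy our standing assumption
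\begin{equation}\label{H}
0<a<1,\qquad b_1>0,\qquad b_2\geq0,\qquad 2a\leq b_1+b_2\leq2.
\end{equation}

Put $s=1-a$, $\lambda=b_1-1$ and $\sigma=1+a-b_1-b_2\in[-s,s]$, and let
\[
w(p):=1-sp-\sigma pq,\qquad F(p):=\frac{pq(\lambda+\sigma p)}{w(p)}.
\]
The function $w$ is the mean fitness. As $r\to\infty$, system \eqref{GD} reduces to the frequency equation
\begin{equation}\label{scalar}
\pi_t=\Delta\pi+F(\pi),
\end{equation}
studied in the case of perfect conversion by Tanaka, Stone and Nelson \cite{TSN17}. We consider two regimes, in both of which $b_1>a$.
\begin{itemize}
\item The \emph{monostable case} $\lambda>0$. We let $p_*$ be the first positive zero of $F$ and put $\theta=0$. If $p_*<1$, the two alleles coexist behind the front.
\item The \emph{bistable case} $\lambda<0<\lambda+\sigma$. We put $p_*=1$ and $\theta=-\lambda/\sigma$.
\end{itemize}
Equation \eqref{scalar} has a front $\Pi(x_1-c_\infty t)$ with $\Pi'<0$, $\Pi(-\infty)=p_*$ and $\Pi(\infty)=0$, where $c_\infty$ is the minimal speed in the monostable case and the unique speed in the bistable case \cite{AW78,FM77}. In the monostable case $c_\infty\geq2\sqrt\lambda$, and the front is called \emph{pulled} if equality holds.

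Biologically, one expects the flux of wild-type individuals into the depleted region to hold the drive back; see \cite{BT11,NSV18} for this effect in scalar models. However, depletion also raises the birth rate $B(n)$, and the reaction term for $u$ is not monotone in $v$. The reduction to \eqref{scalar} by the method of \cite{SV16} concerns large $r$ and bounded time intervals, so it does not decide the matter.

Kl\"ay et al.\ \cite{KGCD23} analyzed the regimes $r=0$ and $r=\infty$ and explored the intermediate values numerically. They conjectured that \emph{if the wave is pulled in both extreme regimes, then it is pulled for every $r$, with a speed independent of $r$}. For the perfect conversion model $b_1=2a$, $b_2=0$, Girardin and D\'ebarre \cite{GD21} obtained partial results on the sign of the speed of traveling waves. Their simulations suggest that the drive fails for all $r$ when $s>0.7$, and that the zero-speed curve in the $(s,r)$-plane has a vertical asymptote at an undetermined value in $[0.65,0.7]$.

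In this paper we prove the conjecture and determine the critical cost. Our starting point is an idea of Nakamura and Ogiwara \cite{NO25} for the Lotka-Volterra system with strong competition. They build a barrier for the system out of one scalar front, so that blocking reduces to algebraic inequalities in the value of that front. (The sign problem for that system was subsequently resolved in \cite{Ke26,MXZ26}.) Their barrier bounds the two components separately, which relies on cooperativity. We let the scalar front bound a single convex function of $(u,n)$ instead. The use of convexity for systems with equal diffusion rates goes back to Weinberger \cite{We75}. The new point is a choice of this function for which nothing is lost in the speed.

By a \emph{release} we mean continuous initial data with $0\leq u_0\leq n_0\leq1$, $n_0>0$, $u_0\not\equiv0$, and $(u_0,n_0)=(0,1)$ outside a compact set. The corresponding solution is global and satisfies $0<u\leq n\leq1$ for $t>0$.

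Section \ref{S:barrier} introduces the convex function and gives conditions under which it is a subsolution of \eqref{scalar}. In Section \ref{S:mono} we show that monostable drives spread no slower than $2\sqrt\lambda$ and no faster than $c_\infty$ (Theorem \ref{thm:spread}), which proves the conjecture. Section \ref{S:waves} gives the corresponding result for traveling waves (Theorem \ref{thm:waves}). Sections \ref{S:perfect} and \ref{S:determinacy} treat bistable drives with perfect conversion and identify the cost beyond which no growth rate can rescue the drive (Theorem \ref{thm:determinacy}).

\section{Construction of scalar barriers}\label{S:barrier}

Set $G(p):=p+F(p)=p(ap+b_1q)/w(p)$ and $\rho:=B(n)w(p)$. Then \eqref{GD} becomes
\begin{equation}\label{un}
u_t-\Delta u=n\{\rho G(p)-p\},\qquad n_t-\Delta n=n(\rho-1).
\end{equation}
We have $a\leq w\leq1$ and, for $0<p<1$,
\begin{equation}\label{monotone}
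w'(p)<0,\qquad G'(p)=\frac{ab_2p^2+2apq+b_1q^2}{w(p)^2}>0.
\end{equation}
Hence $\mu:=1/w-1$ is an increasing bijection from $[0,1]$ onto $[0,k]$, where $k:=s/a$. For $m\geq0$ we define
\[
\xi(m):=\mu^{-1}(\min\{m,k\}),\qquad \alpha(m):=G(\xi(m)),\qquad A(m):=\int_0^m\alpha(\tau)\,d\tau.
\]
The function $A$ is convex and $C^1$, and $0<A(m)\leq m$ for $m>0$. We shall estimate
\begin{equation}\label{def:Theta}
\Theta:=u+\frac{A(m)}{r},\qquad m:=r(1-n).
\end{equation}
Note that $u\leq\Theta\leq1$, and that $\Theta\to0$ implies $(u,n)\to(0,1)$. For a release, $\Theta(\cdot,0)$ has compact support.

\begin{proposition}\label{prop:Theta}
In the sense of distributions, $\Theta_t-\Delta\Theta\leq nJ(p,m)$, where
\begin{equation}\label{def:J}
J(p,m):=F(p)-w(p)\{m-\mu(p)\}\{\alpha(m)-G(p)\}.
\end{equation}
Moreover, the following hold.
\begin{itemize}
\item[\rm (J1)] $J(p,\cdot)$ is nondecreasing on $[0,\mu(p)]$ and nonincreasing on $[\mu(p),\infty)$, with maximum $F(p)$.
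\item[\rm (J2)] $J(\cdot,\mu(y))$ is tangent to $F$ at $y$.
\item[\rm (J3)] If $\sigma\geq0$, then $J(\cdot,m)$ is a concave quadratic polynomial.
\end{itemize}
\end{proposition}

\begin{proof}
Approximating $A$ by smooth convex functions, we obtain
\[
\Theta_t-\Delta\Theta\leq(u_t-\Delta u)-\alpha(m)(n_t-\Delta n)=n\{F+(\rho-1)(G-\alpha)\}.
\]
The right-hand side is $nJ$ because $\rho-1=w(m-\mu)$. Both factors in braces in \eqref{def:J} are nondecreasing in $m$ and vanish at $m=\mu(p)$, which gives (J1) and (J2). Finally,
\begin{equation}\label{Jpoly}
J=(1+m)\{b_1p-(b_1-a)p^2-\alpha(m)w(p)\}+\alpha(m)-p,
\end{equation}
and (J3) follows from $b_1>a$ and $w''=2\sigma$.
\end{proof}

The bound $nJ\leq nF(p)$ is enough when $F(p)\leq\lambda p$. Otherwise we must compare $nJ$ with the value of $F$ at a multiple of $\Theta$. Fix $\bar m\in[0,r)$, put $\kappa:=1-\bar m/r$, and define
\[
X_m(y):=A(m)-(m-\bar m)y,\qquad E(y,m):=F'(y)X_m(y)+(m-\bar m)F(y).
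\]
With $n=1-m/r$ and $\Theta=np+A(m)/r$, we have
\begin{equation}\label{affine}
\frac{\Theta}{\kappa}=p+\frac{X_m(p)}{r\kappa},\qquad X_m\Big(\frac\Theta\kappa\Big)=\frac n\kappa X_m(p),
\end{equation}
and
\begin{equation}\label{dE}
\pd_mE(y,m)=F'(y)\{\alpha(m)-y\}+F(y).
\end{equation}

\begin{proposition}\label{prop:criterion}
Let $\sigma\geq0$ and $0\leq m<r$. Suppose that an interval $[y_1,y_2]\subset[0,1]$ containing $\xi(m)$ has the following properties:
\begin{itemize}
\item[\rm (a)] $X_m\geq0$ on $[0,y_1]$;
\item[\rm (b)] $E(\cdot,m)\geq0$ on $[y_1,y_2]$;
\item[\rm (c)] $X_m\leq0$ on $[y_2,1]$.
\end{itemize}
Then, for all $p\in[0,1]$, we have $\Theta\leq\kappa$ and
\begin{equation}\label{key}
nJ(p,m)\leq\kappa F(\Theta/\kappa).
\end{equation}
If only {\rm (a)} and {\rm (b)} hold, then \eqref{key} is valid whenever $p,\Theta/\kappa\in[0,y_2]$.
\end{proposition}

\begin{proof}
Write $X=X_m$ and $y=\Theta/\kappa$. Since $y$ increases with $p$, condition (c) and \eqref{affine} give $y\leq1$. Define
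\[
W:=\begin{cases}
J(\cdot,\mu(y_1)) & \text{on }[0,y_1],\\
F & \text{on }[y_1,y_2],\\
J(\cdot,\mu(y_2)) & \text{on }[y_2,1].
\end{cases}
\]
By (J1) and (J2), $W$ is $C^1$ and $J(\cdot,m)\leq W\leq F$. The function $W'X-WX'$ equals $E(\cdot,m)$ on $[y_1,y_2]$. Elsewhere its derivative is $W''X$, with $W''\leq0$ by (J3). Therefore $W'X-WX'\geq0$ on $[0,y_2]$ under (a) and (b), and on $[0,1]$ if (c) holds as well.

It suffices to prove $W(y)\geq(n/\kappa)W(p)$. If $X(p)\neq0$, then by \eqref{affine} the numbers $X(p)$, $X(y)$ and $y-p$ have the same sign. Thus $W/X$ is defined and nondecreasing between $p$ and $y$, and
\[
W(y)-\frac n\kappa W(p)=X(y)\Big\{\frac{W(y)}{X(y)}-\frac{W(p)}{X(p)}\Big\}\geq0.
\]
If $X(p)=0$, then $y=p$ and the left-hand side equals $-W(p)X'/(r\kappa)\geq0$.
\end{proof}

On $[\theta,1]$, condition (b) reduces to an inequality in one variable.

\begin{lemma}\label{lem:diagonal}
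Let $\sigma\geq0$, and assume that
\begin{equation}\label{diag}
E(y,\mu(y))\geq0\quad\text{whenever } \theta<y<1 \text{ and } F'(y)>0.
\end{equation}
If $m>\bar m$ and the zero $\gamma$ of $X_m$ lies in $[\theta,1]$, then $E(\cdot,m)\geq0$ on $[\theta,\max\{\gamma,\xi(m)\}]$.
\end{lemma}

\begin{proof}
We have $E(y,m)=(m-\bar m)\{F(y)+(\gamma-y)F'(y)\}$. On $[\theta,1)$ the function $F/q=p(\lambda+\sigma p)/w$ is nonnegative and nondecreasing. Hence $F(y)\geq0$ and $F(y)+(1-y)F'(y)\geq0$ on $[\theta,1]$, and so $E\geq0$ for $\theta\leq y\leq\gamma$.

Let $\gamma<y\leq\xi(m)$, so that $m\geq\mu(y)$. If $F'(y)\leq0$, the claim is clear. If $F'(y)>0$, then $E(y,\cdot)$ is nondecreasing on $[\mu(y),\infty)$ by \eqref{dE}, since $\alpha\geq G(y)\geq y$ there. The claim now follows from \eqref{diag}.
\end{proof}

\section{Determining the spreading speed of monostable drives}\label{S:mono}

In this section $\lambda>0$, and we take $\bar m=0$, $\kappa=1$.

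\begin{proposition}\label{prop:mono}
For every $r>0$,
\[
\Theta_t-\Delta\Theta\leq
\begin{cases}
\lambda\Theta & (\sigma\leq0),\\
F(\Theta) & (\sigma\geq0).
\end{cases}
\]
\end{proposition}

\begin{proof}
If $\sigma\leq0$, then $w\geq q$, so $F(p)\leq\lambda p$ and $nJ\leq\lambda u\leq\lambda\Theta$.

Let $\sigma\geq0$. For $m=0$, inequality \eqref{key} is contained in (J1). For $m>0$, the zero of $X_m$ is $\gamma=A(m)/m\in(0,1]$, and the interval $[0,\max\{\gamma,\xi(m)\}]$ satisfies (a) and (c). By Lemma \ref{lem:diagonal}, it remains to check \eqref{diag}.

Let $0<y<1$ and $F'(y)>0$. Since $G(p)\geq p$,
\[
X_{\mu(y)}(y)=\int_0^yG\mu'\,dp-y\mu(y)\geq-\int_0^y\mu\,dp.
\]
Thus it is enough to show that
\begin{equation}\label{goal}
\frac{F'(y)}{F(y)}\int_0^y\mu\,dp\leq\mu(y).
\end{equation}
Put $F_0:=p^2q/w$. As $F=(\sigma+\lambda/p)F_0$, we have $F'/F\leq F_0'/F_0$, and in particular $F_0'(y)>0$. From $\mu=p(s+\sigma q)/w$ and $w+qw'=a-\sigma q^2$ we find
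\[
\frac{F_0'}{\mu}=\frac{q}{s+\sigma q}\Big\{2-\frac{p(a-\sigma q^2)}{qw}\Big\}.
\]
Because $a-\sigma=\lambda+b_2>0$, both factors on the right are nonincreasing in $p$. They are positive at $p=y$, so $F_0'/\mu$ is nonincreasing on $(0,y]$. Consequently
\[
F_0(y)=\int_0^y\frac{F_0'}{\mu}\,\mu\,dp\geq\frac{F_0'(y)}{\mu(y)}\int_0^y\mu\,dp,
\]
which gives \eqref{goal}.
\end{proof}

\begin{theorem}\label{thm:spread}
Let $\lambda>0$, $r>0$ and $d\geq1$. For every release,
\begin{align}
&\lim_{t\to\infty}\ \sup_{|x|\geq ct}\{p(x,t)+1-n(x,t)\}=0 && \text{if } c>c_\infty,\label{upper}\\
&\liminf_{t\to\infty}\ \inf_{|x|\leq ct}p(x,t)>0 && \text{if } 0<c<2\sqrt\lambda.\label{lower}
\end{align}
\end{theorem}

\begin{proof}
If $\sigma\leq0$, Proposition \ref{prop:mono} gives $\Theta\leq e^{\lambda t}e^{t\Delta}\Theta(\cdot,0)$, and \eqref{upper} follows. If $\sigma\geq0$, then $p_*=1$ and $\Theta\leq\pi$, where $\pi$ solves \eqref{scalar} with the compactly supported datum $\Theta(\cdot,0)\in[0,1]$. By \cite{AW78}, $\sup_{|x|\geq ct}\pi\to0$ for $c>c_\infty$, and \eqref{upper} follows again.

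We turn to \eqref{lower}, where some care is needed because $n$ may tend to $0$ behind the front. Let $\ell$ be the principal Dirichlet eigenvalue of $-\Delta$ in $\{|x|<L\}$, with eigenfunction $\varphi$ normalized by $\max\varphi=\varphi(0)=1$. Choose $\varepsilon\in(0,p_*)$ small and $L$ large so that
\[
\lambda-b_1\varepsilon\geq c^2/4+\ell,\qquad (1+r/2)w(\varepsilon)-1\geq\ell.
\]
Since $B\geq1$, wherever $p\leq\varepsilon$ we have
\begin{equation}\label{smallp}
u_t-\Delta u\geq(c^2/4+\ell)u,\qquad n_t-\Delta n\geq n\{B(n)w(\varepsilon)-1\}.
\end{equation}
Define the lower semicontinuous function
\[
T(x):=\inf\Big\{t\geq1 \Bigm| \max_{|x'-x|\leq L}p(x',t)\geq\varepsilon\Big\}\in[1,\infty].
\]

First we bound $u$ from below near the time $T(x)$. Put $\delta_0=e^{-1}\inf n_0<1/2$, so that $n(\cdot,1)\geq\delta_0$. Comparing $n$ with the time-independent subsolution $\delta_0\varphi(\cdot-x)$ by means of \eqref{smallp}, we get $n(x,t)\geq\delta_0$ for $1\leq t\leq T(x)$.

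Each of $Z=u$ and $Z=n$ satisfies $Z_t-\Delta Z\geq-Z$ and, by parabolic estimates, is uniformly continuous for $t\geq1/2$. If $Z(x_0,t_0)\geq\delta$ with $t_0\geq1$, then $Z\geq\delta/2$ on a small ball at a slightly earlier time. The heat kernel then gives a positive lower bound for $Z$ on $\{|x-x_0|\leq K,\ t_0\leq t\leq t_0+K\}$, independent of $(x_0,t_0)$. We apply this to $n$ at $(x,T(x))$, and then to $u=np$ at a point $(x',T(x))$ with $|x'-x|\leq L$ and $p\geq\varepsilon$. For each $K>0$ we obtain $\delta(K)>0$ such that, whenever $T(x)<\infty$,
\begin{equation}\label{layer}
u(x',t)\geq\delta(K)\quad\text{for } |x'-x|\leq K,\ T(x)\leq t\leq T(x)+K.
\end{equation}

Next, suppose that $|x'-x|\leq1$ and $T(x)<T(x')$. By \eqref{smallp} and \eqref{layer},
\[
1\geq u(\cdot,t)\geq\delta(L+1)\,e^{c^2(t-T(x))/4}\varphi(\cdot-x')\quad\text{for } T(x)\leq t<T(x').
\]
Hence $T(x')\leq T(x)+K_0$ for a constant $K_0$. The same argument, started from $u(\cdot,1)>0$, shows that $T$ is finite. Let $\Omega:=\{(x,t)\mid 1<t<T(x)\}$. This set is open, and its boundary points with $t>1$ satisfy $T(x)\leq t\leq T(x)+K_0$. At such points $u\geq\delta_1:=\min\{\delta(K_0),\varepsilon\}$.

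For $\zeta\in\BR^d$ with $|\zeta|\leq c$, the function
\[
\underline u:=\delta_2e^{-\zeta\cdot(x-\zeta t)/2}\varphi(x-\zeta t)
\]
satisfies $\underline u_t-\Delta\underline u=(|\zeta|^2/4+\ell)\underline u$ in $\{|x-\zeta t|<L\}$. We choose $\delta_2>0$, independent of $\zeta$, so that $\underline u\leq\delta_1$ and $\underline u(\cdot,1)\leq u(\cdot,1)$. The maximum principle in $\Omega\cap\{|x-\zeta t|<L\}$ gives $u\geq\underline u$ there. Therefore $p\geq u\geq\delta_2$ in $\Omega\cap\{|x|\leq ct\}$.

Finally, let $\Omega':=\{t>1\}\setminus\overline\Omega$ and $Z:=u-\delta_1n$. Then $Z\geq0$ on $\pd\Omega'$, since a point $(x,1)\in\pd\Omega'$ has $T(x)=1$. By \eqref{un},
\[
Z_t-\Delta Z=(\rho-1)Z+\rho nF(p),
\]
and $F(p)\geq0$ wherever $Z<0$. The maximum principle gives $p\geq\delta_1$ in $\Omega'$, and \eqref{lower} is proved.
\end{proof}

\begin{corollary}\label{cor:conjecture}
If the front of \eqref{scalar} is pulled, then for every $r>0$ every release spreads with the exact speed $2\sqrt{b_1-1}$.
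\end{corollary}

\begin{remark}
This proves the conjecture of \cite{KGCD23} for both timings of conversion and all values of $s$, $h$ and $\chi$, including drives that eradicate the population. No hypothesis on the regime $r=0$ is needed, and $F$ need not satisfy the KPP condition $F(p)\leq\lambda p$.
\end{remark}

\section{Existence and speed of traveling waves}\label{S:waves}

Let $(p,n)=(P,N)(z)$ with $z=x_1-ct$, so that the drive advances when $c>0$. In terms of $\eta=N'/N$ and $\rho=B(N)w(P)$, system \eqref{un} reads
\begin{equation}\label{ODE}
P''+(c+2\eta)P'+\rho F(P)=0,\qquad N'=\eta N,\qquad \eta'=1-\rho-c\eta-\eta^2.
\end{equation}
A \emph{traveling wave} is a solution on $\BR$ with
\[
P'<0,\quad 0<N\leq1,\quad P(-\infty)=p_*,\quad (P,N)(\infty)=(0,1).
\]
Along a wave, $\eta$ is bounded, since it would otherwise blow up at a finite $z$. It follows that $P'(\pm\infty)=0$ and $\eta(\infty)=0$.

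We use the following elementary fact. If $\omega'=\omega^2-f_1\omega+f_2$ on $\BR$ and $f_1,f_2$ have limits at $+\infty$, then $\omega$ converges at $+\infty$ to a real root of the limiting quadratic. Applied to $-P'/P$, it shows that $-P'/P\to\nu$, where
\begin{equation}\label{char}
\nu\geq0,\qquad \nu^2-c\nu+\lambda=0.
\end{equation}
We call the wave \emph{steep} if $\nu>c/2$. In the monostable case this is the fast decay characteristic of pushed fronts. In the bistable case every wave is steep.

\begin{theorem}\label{thm:waves}
Let $r>0$.
\begin{itemize}
\item[\rm (i)] In both the monostable and the bistable case, every steep wave has $c<c_\infty$.
\item[\rm (ii)] In the monostable case there is a wave for every $c\geq c_\infty$, and none for $c<2\sqrt\lambda$.
\end{itemize}
In particular, if the front of \eqref{scalar} is pulled, then waves exist precisely for $c\geq2\sqrt\lambda$, and none of them is steep.
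\end{theorem}

\begin{proof}
Define $Y>0$ on $(0,p_*)$ by $\Pi'=-Y(\Pi)$, so that $YY'=c_\infty Y-F$. By \eqref{monotone}, the function $\omega:=Y'(\Pi)=-\Pi''/\Pi'$ satisfies
\[
\omega'=\omega^2-c_\infty\omega+F'(\Pi)\geq\omega^2-c_\infty\omega-1 .
\]
If the last expression were positive somewhere, $\omega$ would blow up in one of the two directions. Hence $Y'$ is bounded and
\begin{equation}\label{Ybound}
Y+FY'=Y(1+c_\infty Y'-Y'^2)\geq0.
\end{equation}
The limit $\nu_0:=Y'(0+)$ also exists. We compare slopes by means of
\[
D:=P'+Y(P)-\eta F(P).
\]
Without its last term, this is the shape defect function of \cite{AHR23}. The last term eliminates $\rho$: differentiating and using \eqref{ODE}, we obtain
\begin{equation}\label{identity}
D'+(c+\eta-Y')D=(c-c_\infty)Y+\eta(Y+FY')-\eta G'P',
\end{equation}
where $Y$, $F$, $G$ and their derivatives are evaluated at $P$.

(i) First we show that $N'>0$. We have $(e^{cz}N')'=e^{cz}N(1-\rho)$, and $\rho'>0$ wherever $N'\leq0$. Suppose that $N'(z_0)\leq0$. If $\rho(z_0)\geq1$, these facts give $N'<0<\rho'$ on $(z_0,\infty)$, contrary to $\rho(\infty)=1$. If $\rho(z_0)<1$, they give $N'<0<\rho'$ on $(-\infty,z_0)$. Then $N(-\infty)>0$ and $\rho(-\infty)<1$, which contradicts the equation for $N$.

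Now suppose that the wave is steep and $c\geq c_\infty$. Let $K(z):=\exp\int_0^z(c+\eta-Y')$. By \eqref{Ybound} and \eqref{identity}, $KD$ is strictly increasing. Near $-\infty$ we have $c+\eta-Y'=c-c_\infty+\eta+F/Y>0$, so $K$ is bounded there, while $D(-\infty)=0$. Thus $KD>0$ on $\BR$. Since $D/P\to\nu_0-\nu$ at $+\infty$, we get $\nu_0\geq\nu>c/2$. But then
\[
KD\leq e^{(c-\nu_0-\nu+o(1))z}\to0\quad(z\to\infty),
\]
which is impossible for a positive increasing function.

(ii) Nonexistence follows from \eqref{char}. Fix $c\geq c_\infty$. We regard \eqref{ODE} as a system for $(P,P',N,\eta)$, which is meaningful also when $N=0$. We first note:
\begin{itemize}
\item[$(*)$] If $0<P<p_*$, $P'\leq0$, $0\leq N\leq1$ and $0\leq\eta\leq1$ on a half-line $[z_0,\infty)$, then $(P,N)(\infty)=(0,1)$.
\end{itemize}
Indeed, $P$ and $N$ converge, and $P(\infty)$ is a zero of $F$ because $\rho\geq a$. So $P(\infty)=0$. If $N(\infty)<1$, then $\limsup\eta'\leq1-B(N(\infty))<0$, which is absurd.

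Fix $p_0\in(p_*/2,p_*)$ and put $N_-:=\max\{0,1-\mu(p_0)/r\}$. For $N_0\in(N_-,1)$, solve \eqref{ODE} with $(P,P',N,\eta)(0)=(p_0,0,N_0,0)$. Then $\eta'(0)=1-\rho(0)>0$. Let $(0,z_*)$ be the maximal interval on which $\eta>0$, $N<1$ and $P>0$. On this interval $P'<0$ and $\eta\leq1$. Since $D(0)>0$, identity \eqref{identity} gives $D>0$, and hence
\begin{equation}\label{slope}
-Y(P)\leq P'\leq0.
\end{equation}
In particular $P$ cannot vanish at a finite $z$. So if $z_*<\infty$, then either $N(z_*)=1$ (type I) or $\eta(z_*)=0$ (type II).

The two types exclude each other, because $N=1$ and $\eta=0$ imply $\eta'>0$. An exit of type I is therefore transversal. So is an exit of type II, for $\eta(z_*)=\eta'(z_*)=0$ would give $\eta''(z_*)=-\rho'(z_*)<0$, contrary to $\eta>0$ on $(0,z_*)$. Each type thus occurs for an open set of $N_0$.

For $N_0=1$ we have $\eta'(0)>0$, so type I occurs for $N_0$ near $1$. Consider next $N_0=N_-$. If $\rho(0)=1$, then $\eta'(0)=\eta''(0)=0$ and $\eta'''(0)=-B(N_-)w'(p_0)P''(0)<0$, so $\eta$ becomes negative at once. If $\rho(0)<1$, then $N\equiv0$, and by $(*)$ there is an exit of type II, again transversal. In both cases type II occurs for $N_0$ near $N_-$. By connectedness, some $N_0$ has $z_*=\infty$, and $(*)$ applies to that solution.

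Translate it so that $P(0)=p_*/2$, and let $p_0\to p_*$. By \eqref{slope} and $\int^{p_*}dp/Y=\infty$, the starting point tends to $-\infty$. A subsequence converges to a solution on $\BR$ satisfying \eqref{slope}, $0\leq\eta\leq1$ and $0\leq N\leq1$. It has $0<P<p_*$ by \eqref{slope} and $(P,N)(\infty)=(0,1)$ by $(*)$, whence $N>0$. The limit $P(-\infty)$ is a positive zero of $F$, so it equals $p_*$. Finally, $e^{cz}N^2P'$ is nonpositive and strictly decreasing, so $P'<0$.
\end{proof}

\section{Perfect conversion case}\label{S:perfect}

From now on we consider the bistable model of \cite{GD21}:
\begin{equation}\label{PC}
b_1=2a,\qquad b_2=0,\qquad 1/2<s<1.
\end{equation}
Then $\sigma=s$, $k>1$, $\theta=1-1/k$, and
\[
w=a(1+kq^2),\qquad G=\frac{1-q^2}{1+kq^2},\qquad F=\frac{kpq(p-\theta)}{1+kq^2},\qquad \mu=kG.
\]
Hence $\alpha(m)=\min\{m/k,1\}$, and $\Theta=u+r(1-n)^2/(2k)$ as long as $m\leq k$. We take
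\[
\bar m:=\frac{k\theta}{2}=\frac{k-1}{2},\qquad r_0:=k-\sqrt k,
\]
and note that $\bar m<r_0<k-1=\mu(\theta)$.

\begin{proposition}\label{prop:bistable}
Assume \eqref{PC}. If $r\leq r_0$, then $\Theta_t\leq\Delta\Theta$. If $r>r_0$, then $F$ has a $C^1$ extension to $[0,\infty)$, negative on $(1,\infty)$, for which $\Theta/\kappa$ is a subsolution of \eqref{scalar}.
\end{proposition}

\begin{proof}
First we show that
\begin{equation}\label{Jneg}
J(p,m)<0\quad\text{for } 0\leq p\leq1,\ 0\leq m\leq r_0,\ (p,m)\neq(0,0).
\end{equation}
We have $J(0,m)=-m\alpha(m)$, and $J\leq F<0$ for $0<p<\theta$. For $p\geq\theta$, property (J1) gives $J(p,m)\leq J(p,r_0)$. By \eqref{Jpoly},
\[
J(p,m)=q-a(1+m)^2q^2-s(1-m/k)^2\qquad(m\leq k),
\]
so $J(p,r_0)=q-a(1+r_0)^2q^2-a$. This is negative for all $q$, because $a(1+r_0)=1-\sqrt k/(1+k)>1/2$. Thus \eqref{Jneg} holds, and the case $r\leq r_0$ is settled.

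Let $r>r_0$. For $m=\mu(y)=k(y+F(y))$ we have
\[
X_m(y)=\frac k2\{F^2-y(y-\theta)\},\qquad m-\bar m=\frac k2(2F+2y-\theta).
\]
Since $y(y-\theta)/F=1/\{k(1-y)\}+1-y$, it follows for $0\leq y<1$ that
\begin{equation}\label{Ediag}
E(y,\mu(y))=\frac k2F^2\Big\{F'+2+\Big(\frac{y(y-\theta)}{F}\Big)'\Big\}
=\frac k2F^2\Big\{G'+\frac1{k(1-y)^2}\Big\}\geq0.
\end{equation}
In particular \eqref{diag} holds. Next we claim that
\begin{equation}\label{Eleft}
E(y,m)\geq0\quad\text{for } 0\leq y\leq\theta,\ 0\leq m\leq\mu(y).
\end{equation}
In this range $F(y)\leq0$ and $\alpha(m)\leq G(y)\leq y$. If $F'(y)\geq0$, then $\pd_mE\leq0$ by \eqref{dE}, and \eqref{Ediag} gives the claim. If $F'(y)<0$, then $E(y,\cdot)$ is concave, so by \eqref{Ediag} it suffices to consider $E(y,0)=\bar my^2(F/y)'$. This is nonnegative, because $F/p=(1+q)/(1+kq^2)-1$ decreases in $q$ for $q\geq1/k$.

We can now prove \eqref{key}. The line $\theta(m-\bar m)$ is tangent to the convex function $A$ at $m=k\theta$, so $X_m(\theta)\geq0$. Also $X_m(0)\geq0$ and
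\[
X_m(1)=\frac{(k-\min\{m,k\})^2-k}{2k}.
\]
If $m\geq r_0$, then $X_m(1)\leq0$, and the zero $\gamma$ of $X_m$ lies in $[\theta,1]$. By Lemma \ref{lem:diagonal} and \eqref{Eleft}, Proposition \ref{prop:criterion} applies with the interval $[\min\{\xi(m),\theta\},\max\{\xi(m),\gamma\}]$.

If $m<r_0$, then $X_m\geq0$ on $[0,1]$, so $y:=\Theta/\kappa\geq p$. For $y\leq\theta$ we use \eqref{Eleft} and the last assertion of Proposition \ref{prop:criterion}, with the interval $[\xi(m),\theta]$. For $\theta\leq y\leq1$ we have $J\leq0\leq F(y)$. Finally, the pairs $(p,m)\in[0,1]\times[0,r_0]$ with $y\geq1$ form a compact set that omits $(0,0)$, and $n\geq1-r_0/r>0$ on it. By \eqref{Jneg}, $nJ/\kappa\leq-\delta$ on this set for some $\delta>0$. Since $F'(1)=-1$, there is a $C^1$ extension with $-\delta\leq F<0$ on $(1,\infty)$, and it satisfies \eqref{key}.
\end{proof}

\section{Determinacy of invasion failure under high fitness cost}\label{S:determinacy}

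Under \eqref{PC}, the speed $c_\infty$ has the sign of
\[
\int_0^1F\,dp=\frac12-\int_0^1\frac{q^2}{1-s+sq^2}\,dq.
\]
This is strictly decreasing in $s$ and vanishes at a value $s_*\approx0.697$ \cite{TSN17}. We say that a release \emph{dies out} if $(u,n)\to(0,1)$ uniformly in $\BR^d$ as $t\to\infty$.

\begin{theorem}\label{thm:determinacy}
Assume \eqref{PC}, and let $d\geq1$.
\begin{itemize}
\item[\rm (i)] If $r\leq k-\sqrt k$, every release dies out. If $r>k-\sqrt k$, then for every release there are $C,\beta>0$ such that
\begin{equation}\label{block}
u(x,t)\leq\Theta(x,t)\leq\Pi(|x|-c_\infty t-C)+Ce^{-\beta t}.
\end{equation}
\item[\rm (ii)] If $s>s_*$, every release dies out for every $r>0$. If $s=s_*$, every release is blocked for every $r>0$, in the sense that $\limsup_{t\to\infty}u(x,t)\leq\Pi(|x|-C)$ for some $C$.
\item[\rm (iii)] If $s<s_*$ and $0<c<c_\infty$, then for all sufficiently large $r$ there is a release with $\liminf_{t\to\infty}\inf_{|x|\leq ct}u(x,t)>0$.
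\end{itemize}
\end{theorem}

\begin{proof}
(i) The first assertion is immediate from Proposition \ref{prop:bistable}. For $r>r_0$ we have $\Theta\leq\Theta/\kappa\leq\pi$, where $\pi$ solves \eqref{scalar} with the extended $F$ and the datum $\Theta(\cdot,0)/\kappa$. By the construction of Fife and McLeod \cite[Lemma 4.1]{FM77}, there are $\delta,\beta,C_1>0$ such that
\[
\Pi\big(x\cdot\mathbf e-c_\infty t-C_0+C_1e^{-\beta(t-t_0)}\big)+\delta e^{-\beta(t-t_0)}
\]
is a supersolution for $t\geq t_0$, for all $C_0$, $t_0$ and unit vectors $\mathbf e$. Since $F<0$ on $(1,\infty)$, we can choose $t_0$ with $\pi(\cdot,t_0)\leq1+\delta/2$. As $\pi(\cdot,t_0)$ vanishes at infinity, it lies below all these supersolutions when $C_0$ is large. Comparison and the choice $\mathbf e=x/|x|$ give \eqref{block}.

(ii) This follows from (i), since $c_\infty<0$ for $s>s_*$ and $c_\infty=0$ for $s=s_*$.

(iii) For small $\delta>0$, the function $F(p)-2\delta p$ is bistable with front speed larger than $c$. By \cite{AW78}, there is $\pi_0\in C_c^\infty(\BR^d)$ with $0\leq\pi_0<1$ such that the solution of
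\[
\pi_t=\Delta\pi+F(\pi)-2\delta\pi,\qquad \pi(\cdot,0)=\pi_0,
\]
satisfies $\liminf_{t\to\infty}\inf_{|x|\leq ct}\pi>0$. Since $\nabla\pi$ is bounded, $M:=\mu(\pi)-\delta$ satisfies $M_t-\Delta M\leq C_2$ for a constant $C_2$ independent of $r$.

For large $r$, the pair $u_0=\pi_0$, $n_0=1-\mu(\pi_0)/r$ is a release. The equation $m_t-\Delta m=rn\{1-(1+m)w(p)\}$ preserves the bound $m\leq k$. Hence $rn\geq r-k$ and $0\leq p-u\leq k/r$. If $k/r\leq\delta$, we obtain
\begin{align*}
u_t-\Delta u&\geq u\{a(1+m)(2-u)-1-\delta\},\\
m_t-\Delta m&\geq rn\{1-(1+m)w(u)\}.
\end{align*}
With $n$ regarded as a given coefficient, the right-hand sides form a cooperative system for $(u,m)$. At $(\pi,M)$ they are at least $F(\pi)-2\delta\pi$ and $(r-k)a\delta$, respectively, where we used $2a<1$. So $(\pi,M)$ is a subsolution once $(r-k)a\delta\geq C_2$, and $u\geq\pi$ follows.
\end{proof}

\begin{remark}
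By (ii) and (iii), the limiting cost left undetermined in \cite{GD21} is exactly $s_*$. For comparison, the direct estimate $u_t-\Delta u\leq\{2a(1+r)-1\}u$ gives extinction only for $r\leq(k-1)/2$.

We have not determined the exact speed of pushed invasions for finite $r$, nor proved the monotonicity of the zero-speed curve observed in \cite{GD21}. For bistable drives outside \eqref{PC}, our bound is proved only for traveling waves, in Theorem \ref{thm:waves}~(i).
\end{remark}

\end{document}
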